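\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

{\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]}
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{lmm}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem*{thm*}{Theorem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Stable and unstable cell structures on smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42; 14M25; 14M27}
\keywords{Motivic homotopy theory; cellular space; desuspension; toric variety; spherical variety}

\begin{document}

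\begin{abstract}
A motivic space is cellular if it is built from motivic spheres by homotopy colimits. Many varieties are only known to be cellular after $\PP^1$-stabilization. We prove that, over a perfect field, a smooth $\A^1$-connected stably cellular variety is cellular after one simplicial suspension, and is itself cellular if it is $\A^1$-simply connected. We prove that a smooth $\A^1$-connected variety stratified by products of split tori and affine spaces is a finite cell complex. In characteristic zero, we determine which smooth toric varieties and which split reductive groups are cellular. This answers a question of Dugger and Isaksen and disproves a conjecture of Voelkel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\HH_\bullet(k)$ be the $\infty$-category of pointed motivic spaces over a field $k$, and let $S^{p,q}=S^{p-q}\wedge \Gm^{\wedge q}$, for $p\geq q\geq 0$, be the motivic spheres. Following Dugger and Isaksen \cite{DI}, a pointed motivic space is \emph{cellular}, or \emph{unstably cellular}, if it lies in the smallest class which contains the spheres and is closed under colimits. It is \emph{stably cellular} if its suspension spectrum lies in the localizing subcategory of $\SH(k)$ generated by the spheres of all bidegrees.

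Stable cellularity is known in many cases. It holds for toric varieties, Stiefel varieties and Grassmannians \cite{DI}, for split reductive groups and smooth varieties paved by affine spaces \cite{We}, and for spherical varieties \cite{Vk}. The proofs use that any two terms of a stable cofiber sequence generate the third.

This principle fails for spaces, and the list of cellular varieties is much shorter. It includes flag varieties \cite{We} and split affine quadrics \cite{ADF}. Dugger and Isaksen point out that a decomposition into strata does not by itself provide attaching maps \cite[\S 1.1]{DI}, and they leave open whether a split torus is cellular \cite[Example~3.5]{DI}. Voelkel \cite{Vk} bounds the number of suspensions needed for several families of varieties. He conjectures that none is needed for a homogeneous space with a two-orbit completion.

We study when a stably cellular variety is cellular. Our first result is that a fixed number of suspensions always suffices (Theorem \ref{thm:desuspension}).

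\begin{thm*}
Let $k$ be perfect. A pointed motivic space $A$ is stably cellular if and only if $S^{3,1}\wedge A$ is cellular. A smooth $\A^1$-connected variety $X$ is stably cellular if and only if $\Sigma X$ is cellular. If $X$ is $\A^1$-simply connected, this holds if and only if $X$ is cellular.
\end{thm*}

Most of the classical examples are not $\A^1$-simply connected. They are however \emph{very linear}, that is, stratified by varieties $\Gm^a\times \A^b$. For these, we remove the last suspension with no hypothesis on the fundamental group (Theorem \ref{thm:veryLinear}).

\begin{thm*}
Over any field, a smooth very linear variety which is $\A^1$-connected is a finite cell complex.
\end{thm*}

This covers all smooth $\A^1$-connected spherical varieties over an algebraically closed field. Connectedness cannot be dropped: we find an obstruction to cellularity in the motives of cyclic covers. Together with the previous theorem, it gives the following classification (Theorem \ref{thm:classification}).

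\begin{thm*}
Let $k$ have characteristic zero. A smooth split toric variety is cellular if and only if its rays generate the lattice or it is isomorphic to $\Gm\times\A^b$. A split connected reductive group is cellular if and only if it is semisimple and simply connected or isomorphic to $\Gm$.
\end{thm*}

Thus $\Gm^n$ and $\mathrm{GL}_n$ are not cellular for $n\geq 2$, which confirms what Dugger and Isaksen suspected for tori. The group $\mathrm{PGL}_2$ is not cellular either, and it is the first of a series of counterexamples to Voelkel's conjecture (Proposition \ref{pro:voelkel}).

We do not know whether every smooth $\A^1$-connected stably cellular variety is cellular. Our results give this only for the simply connected ones and the very linear ones.
\medskip

\noindent
\textbf{Proofs.} For the first theorem, we approximate a space by a cell complex. The homotopy sheaves of the fiber receive no non-trivial map from a sphere, and we call such sheaves invisible. A simply connected space is cellular exactly when it has no cohomology with invisible coefficients. Using a theorem of Bachmann, we replace an invisible sheaf by a $\PP^1$-spectrum which is still invisible. The vanishing then becomes a stable statement.

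For the second theorem, one cannot start from the open stratum $U_0$, which is in general neither connected nor cellular. We collapse it instead. Every map from a split torus to a connected space is constant, and this has two consequences. Each remaining stratum contributes finitely many cells to $X/U_0$. Moreover $X/U_0\simeq X\vee \Sigma U_0$, so that finitely many further cells give back $X$.

For the third theorem, we twist a $\mu_\ell$-torsor by the generic Kummer extension $K'$ of $K=k(t)$, and we discard the motives coming from $K'$. This operation commutes with colimits and kills every sphere except $\Gm$. Only the weights $0$ and $1$ can therefore survive on a cellular space.

\section{Connected motivic spaces}
\label{sec:connected}

This section fixes the notation and collects the lemmas on connected spaces which are used throughout.

Schemes are separated and of finite type over the base field, and varieties are irreducible. For a smooth scheme $S$, let $\HH(S)$ be the $\infty$-category of $\A^1$-invariant Nisnevich sheaves of spaces on smooth $S$-schemes, and let $L$ be the localization functor from sheaves to $\HH(S)$. We identify a smooth scheme with its image in $\HH(k)$. A \emph{neighborhood} of a point is an \'etale neighborhood with trivial residue field extension. We use the following standard facts.

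\begin{itemize}
\item Equivalences of Nisnevich sheaves are detected on stalks, and $F\to LF$ is an epimorphism on the sheaves $\pi_0$ \cite[\S 2, Corollary~3.22]{MV}.
\item The functor $L$ preserves finite products and commutes with base change along morphisms of $\HH(S)$. Colimits in $\HH(S)$ are stable under base change \cite[Proposition~3.15]{Ho}.
\item If $Z\subset U$ is a closed immersion of smooth schemes, then $U/(U\setminus Z)$ is the Thom space of the normal bundle \cite[\S 3, Theorem~2.23]{MV}. We call $(U,Z)$ a \emph{smooth pair}.
\end{itemize}

\begin{dfn}
A space $Y\in \HH(k)$ is \emph{connected} if the sheaf $\pi_0Y$ is trivial. If $Y$ is pointed, a section $f\in Y(U)$ is \emph{constant} if it is homotopic to the base point. A \emph{finite cell complex} is a pointed space obtained from the point by taking finitely many successive cones on pointed maps from spheres.
\end{dfn}

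Finite cell complexes are cellular. If $Y$ is connected, then $Y(k)$ is non-empty and connected, so the choice of a base point does not matter. Moreover every $f\in Y(U)$ is then constant on a dense open subset, because a Nisnevich cover splits over such a subset.

We need a weak form of Gabber's presentation lemma, which holds over every field.

\begin{lmm}\label{lm:presentation}
Let $(u_1,\dots,u_{n-1},t):U\to \A^n$ be \'etale, let $H\subset U$ be a nowhere dense closed subscheme, and let $z\in H$. After replacing each $u_i$ by $u_i-t^{e_i}$ for suitable $e_i\geq 1$, there exist an \'etale map $B\to \A^{n-1}$, an open subscheme $W\subset U\times_{\A^{n-1}}B$, a point $w\in W$ and a closed subscheme $H'\subset B\times \A^1$ such that:
\begin{itemize}
\item $(W,w)$ is a neighborhood of $z$;
\item the \'etale map $\rho=(\mathrm{pr}_B,t):W\to B\times\A^1$ satisfies $\rho^{-1}(H')=H_W$ and induces an isomorphism $H_W\to H'$;
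\item $\rho(w)$ is the only point of $H'$ above $b=\mathrm{pr}_B(w)$.
\end{itemize}
\end{lmm}

\begin{proof}
The image of $H$ in $\A^n$ lies in a hypersurface. As in Nagata's proof of Noether normalization, its equation becomes monic in $t$, up to a scalar, for suitable $e_i$. Then $H$ is quasi-finite over $\A^{n-1}$. Let $a\in\A^{n-1}$ be the image of $z$, and let $\kappa$ be the separable closure of $\kappa(a)$ in $\kappa(z)$. Choose $B\to\A^{n-1}$ \'etale with a point $b$ above $a$ of residue field $\kappa$. The inclusion $\kappa\subset\kappa(z)$ defines a point $w$ of $U_B=U\times_{\A^{n-1}}B$ with $\kappa(w)=\kappa(z)$. The extension $\kappa(w)/\kappa(\rho(w))$ is both separable and purely inseparable, hence trivial.

Replace $B$ for a moment by its henselization at $b$. Then $H_B=H_1\sqcup H_2$, where $H_1$ is finite over $B$ and local with closed point $w$. The map $\rho|_{H_1}$ is finite, unramified and residually trivial at $w$, so it is a closed immersion by Nakayama's lemma. Let $H'$ be its image. The separated \'etale map $\rho^{-1}(H')\to H'$ has the section $H_1$, so $\rho^{-1}(H')=H_1\sqcup H_3$. The scheme $W=U_B\setminus (H_2\cup H_3)$ has the required properties. These data are finitely presented, and they descend to a neighborhood of $b$.
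\end{proof}

The next two lemmas are due to Morel, see \cite[\S 6.1]{Mo05} and \cite[Theorem~6.13]{Mo12}. We include proofs that make no assumption on $k$.

\begin{lmm}\label{lm:generic}
Let $Y\in\HH_\bullet(k)$. If $f\in Y(U)$ is constant on a dense open subset, then $f$ is constant on a neighborhood of every point. In particular, a smooth variety $X$ is $\A^1$-connected if and only if the inclusion of some dense open subset factors through $\Spec k$ in $\HH(k)$.
\end{lmm}

\begin{proof}
Let $f$ be constant outside a nowhere dense closed subset $H$, and let $z\in H$. Choose \'etale coordinates near $z$ and apply Lemma \ref{lm:presentation}. By Nisnevich descent, $f|_W$ and the constant section on $(B\times\A^1)\setminus H'$ glue to a section $g\in Y(B\times\A^1)$. After shrinking $B$ around $b$, one of $B\times 0$ and $B\times 1$ misses $H'$. Thus $g$ is constant by $\A^1$-invariance, and so is $f|_W\simeq\rho^*g$. The last assertion follows since $X\to\pi_0LX$ is an epimorphism.
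\end{proof}

\begin{lmm}\label{lm:tori}
If $Y$ is connected, so is the space $Y^{\Gm}:S\mapsto Y(S\times\Gm)$. In particular, every map $\Gm^a\to Y$ is constant.
\end{lmm}

\begin{proof}
Let $S$ be a smooth variety, and let $g\in Y(S\times\Gm)$ be constant outside a nowhere dense closed subset $H$. The closure of $H$ in $S\times\A^1$ meets $S\times 0$ in dimension less than $\dim S$. After replacing $S$ by a dense open subset, $H$ is therefore closed in $S\times\A^1$. Then $g$ extends to a section on $S\times\A^1$ which is constant outside $H$, in particular on $S\times 0$. So $g$ is constant. Lemma \ref{lm:generic}, applied to $Y^{\Gm}$, gives the first assertion. The second follows by iteration.
\end{proof}

\section{Stable cellularity desuspends}
\label{sec:desuspension}

Here $k$ is perfect. We characterize simply connected cellular spaces by a cohomological condition (Proposition \ref{pro:criterion}), and we then check this condition stably (Proposition \ref{pro:vanishing}).

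We recall some results of Morel \cite[Theorems 5.46, 6.1, 6.13, 6.38]{Mo12}. For a sheaf of groups $M$, the contraction $M_{-1}$ is the sheaf of pointed maps $\Gm\to M$, and $M_{-q}$ is its $q$-th iterate. Let $Y$ be a pointed connected motivic space and let $n\geq 1$. Then
\[
[S^{n+q,q},Y]=(\pi_nY)_{-q}(k),
\]
and $\pi_nY$ is strictly $\A^1$-invariant whenever it is abelian. The functor $L$ preserves simply connected sheaves. For $M$ strictly $\A^1$-invariant and $U$ smooth, one has
\begin{equation}\label{eq:contraction}
\tilde H^n(\Gm\wedge U_+;M)=H^n(U;M_{-1}).
\end{equation}

\begin{dfn}
A strictly $\A^1$-invariant sheaf $M$ is \emph{invisible} if $M_{-q}(k)=0$ for all $q\geq 0$.
\end{dfn}

\begin{pro}\label{pro:criterion}
A simply connected pointed motivic space $A$ is cellular if and only if $\tilde H^*(A;M)=0$ for every invisible sheaf $M$.
\end{pro}

\begin{proof}
The vanishing means that the spaces of pointed maps $A\to K(M,n)$ are all contractible. This holds for spheres and is preserved by colimits, so it holds for cellular spaces.

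For the converse, let $C_0\to A$ be a wedge of spheres $S^{n+q,q}$, with $n\geq 2$ and $q\geq 0$, representing all the homotopy classes in these bidegrees. Construct $C_{i+1}\to A$ by attaching to $C_i$ a cone on each class in the kernel of $[S^{n+q,q},C_i]\to[S^{n+q,q},A]$, for all $n\geq 2$ and $q\geq0$. The colimit $C$ is cellular and simply connected. Since spheres are compact, $C\to A$ is bijective on $[S^{n+q,q},-]$ for $n\geq 2$.

Let $\Phi$ be the fiber of $C\to A$. It is connected, and $\pi_1\Phi$ is abelian as a quotient of $\pi_2A$. The long exact sequences show that $[S^{n+q,q},\Phi]=0$ for $n\geq 1$. So all the sheaves $\pi_n\Phi$ are invisible. Suppose that one of them is non-zero, and let $M=\pi_n\Phi$ be the first. By the relative Hurewicz theorem on stalks, the homology sheaves of the pair $(A,C)$ vanish in degrees at most $n$, and the one in degree $n+1$ is $M$. Hence
\[
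H^{n+1}(A,C;M)=\Hom(M,M)\neq 0 .
\]
This is impossible, as $\tilde H^*(A;M)=\tilde H^*(C;M)=0$. Thus $\Phi$ is contractible and $C\simeq A$.
\end{proof}

A \emph{homotopy module} is a sequence $N_*=(N_j)_{j\in\ZZ}$ of strictly $\A^1$-invariant sheaves with isomorphisms $(N_{j})_{-1}\cong N_{j-1}$. Homotopy modules form the heart of the homotopy $t$-structure on $\SH(k)$ \cite[\S 5.2]{Mo04}. Their kernels and cokernels are computed degreewise. They are modules over Milnor--Witt $K$-theory $\mathbf K^{MW}_*$, and $\mathbf K^{MW}_{-r}=\mathbf K^{MW}_0\cdot\eta^r$ for $r\geq 0$.

Let $\SH^{S^1}(k)(1)$ be the localizing subcategory of motivic $S^1$-spectra generated by the objects $\Gm\wedge U_+$ with $U$ smooth, and let $f_1$ be the corresponding colocalization. Levine \cite{Le08} identifies $f_1$ with the first step of the homotopy coniveau tower. The following result was conjectured by Bachmann and Yakerson \cite{BY}.

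\begin{thm}[Bachmann \cite{Ba}]\label{thm:bachmann}
For every strictly $\A^1$-invariant sheaf $M$, the sheaf $\pi_0(f_1M)$ is the degree zero part of a homotopy module.
\end{thm}

\begin{pro}\label{pro:vanishing}
Let $A$ be a stably cellular pointed motivic space such that $\Sigma^\infty_{S^1}A$ lies in $\SH^{S^1}(k)(1)$. Then $\tilde H^*(A;M)=0$ for every invisible sheaf $M$.
\end{pro}

\begin{proof}
By \eqref{eq:contraction} and the hypothesis on $A$, a morphism of strictly $\A^1$-invariant sheaves which is an isomorphism on contractions induces an isomorphism on $\tilde H^*(A;-)$.

Let $N_*$ be a homotopy module with $N_0=\pi_0(f_1M)$. The map $f_1M\to M$ becomes an equivalence after taking $\Gm$-loops, and $\pi_0$ turns $\Gm$-loops into contraction. So $N_0\to M$ is an isomorphism on contractions. In particular $N_j(k)=0$ for $j<0$.

Each $x\in N_j(k)$, with $j\geq 0$, defines a morphism of homotopy modules $\mathbf K^{MW}_{*-j}\to N_*$. This morphism vanishes in degree $-1$, where its image is generated by $\eta^{j+1}x\in N_{-1}(k)=0$. Let $N'_*$ be the cokernel of the sum of all these morphisms. Then $N_0\to N'_0$ is also an isomorphism on contractions, and therefore
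\[
\tilde H^n(A;M)\cong \tilde H^n(A;N_0)\cong\tilde H^n(A;N'_0)=[\Sigma^\infty A,\Sigma^nN'_*]_{\SH(k)} .
\]
Taking sections over $k$ is exact, so $N'_j(k)=0$ for every $j\in\ZZ$. This says that $N'_*$ receives no non-zero map from a sphere of any bidegree. The last group vanishes since $A$ is stably cellular.
\end{proof}

\begin{lmm}\label{lm:effective}
If $X$ is a smooth $\A^1$-connected variety, then $\Sigma^\infty_{S^1}X$ lies in $\SH^{S^1}(k)(1)$.
\end{lmm}

\begin{proof}
The inclusion of some dense open subset $U\subset X$ is constant, so $X$ is a retract of $X/U$. Since $k$ is perfect, $X\setminus U$ has a finite stratification by smooth subschemes $Z$ with trivial normal bundles in $X$. By purity, the suspension spectrum of $X/U$ is a finite extension of objects $S^{2c,c}\wedge Z_+$ with $c\geq 1$.
\end{proof}

\begin{thm}\label{thm:desuspension}
Let $k$ be a perfect field.
\begin{enumerate}
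\item A pointed motivic space $A$ is stably cellular if and only if $S^{3,1}\wedge A$ is cellular.
\item A smooth $\A^1$-connected variety $X$ is stably cellular if and only if $\Sigma X$ is cellular.
\item A smooth $\A^1$-simply connected variety $X$ is stably cellular if and only if it is cellular.
\end{enumerate}
\end{thm}

\begin{proof}
Cellular spaces are stably cellular, and spheres are invertible in $\SH(k)$. This gives one implication in each case. Conversely, in the three respective cases, the spaces $S^{3,1}\wedge A$, $\Sigma X$ and $X$ are simply connected. Their $S^1$-suspension spectra lie in $\SH^{S^1}(k)(1)$, by definition in the first case and by Lemma \ref{lm:effective} in the other two. We conclude with Propositions \ref{pro:vanishing} and \ref{pro:criterion}.
\end{proof}

\section{Attaching a stratum to a connected space}
\label{sec:attaching}

The field $k$ is again arbitrary. This section prepares the induction of Section \ref{sec:veryLinear}, which will only use Proposition \ref{pro:attaching}. We fix a connected space $Y\in\HH(k)$. For a smooth pair $(U,Z)$, we denote by $N$ the normal bundle and by $N^\circ$ the complement of its zero section.

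\begin{lmm}\label{lm:linearization}
Let $(U,Z)$ be a smooth pair of codimension $c$, let $f\in Y(U\setminus Z)$ and let $z\in Z$. There exist a neighborhood $W$ of $z$, a smooth scheme $S$, an \'etale map $\psi:W\to S\times\A^c$ and a section $g\in Y(S\times(\A^c\setminus 0))$ such that $\psi^{-1}(S\times 0)=Z_W$ maps isomorphically to $S\times 0$ and $\psi^*g\simeq f|_{W\setminus Z_W}$.
\end{lmm}

\begin{proof}
We argue by induction on $c$, the case $c=0$ being trivial. Shrink $U$ so that it has \'etale coordinates $(u_1,\dots,u_{n-1},t)$ whose last $c$ members define $Z$. Let $H\supset Z$ be a nowhere dense reduced closed subscheme outside which $f$ is constant, and apply Lemma \ref{lm:presentation}. The last $c$ of the new coordinates still define $Z$. Thus $Z_W=\rho^{-1}(Z'\times 0)$ for a smooth pair $(B,Z')$ of codimension $c-1$. The map $Z_W\to Z'\times 0$ is an \'etale monomorphism. After shrinking $B$ around $b$, it is an isomorphism, and $Z'\times 0\subset H'$.

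By Nisnevich descent, $f$ and the constant section on $(B\times\A^1)\setminus H'$ glue to a section $\tilde f$ on $(B\times \A^1)\setminus(Z'\times 0)$. Its restriction to $(B\setminus Z')\times\A^1$ is the pullback of some $f'\in Y(B\setminus Z')$. The induction hypothesis gives a neighborhood $B'$ of $b$, a map $\psi':B'\to S\times\A^{c-1}$ and a section $g'$. The \'etale map
\[
\psi'\times\mathrm{id}:(B'\times\A^1)\setminus(Z'_{B'}\times 0)\longrightarrow S\times(\A^c\setminus 0)
\]
is an isomorphism above the complement of $S\times(\A^{c-1}\setminus 0)\times\A^1$. So $\tilde f$ and the pullback of $g'$ glue to a section $g$ on $S\times(\A^c\setminus 0)$. It remains to replace $W$ by $W\times_BB'$ and to put $\psi=(\psi'\times\mathrm{id})\circ\rho$.
\end{proof}

\begin{lmm}\label{lm:blowup}
Let $(U,Z)$ be a smooth pair of codimension $c\geq1$, with blow-up $\tilde U$ and exceptional divisor $E$. Then $Y(U)\to Y(\tilde U)\times_{Y(E)}Y(Z)$ is an equivalence.
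\end{lmm}

\begin{proof}
Write this map as $\alpha_U:Y(U)\to Q(U)$. Letting $U$ vary, we get a map of sheaves on the small Nisnevich site, which is an equivalence outside $Z$. For the pair $(S\times\A^c,S\times 0)$, the map $\alpha$ is an equivalence by $\A^1$-invariance, since the blow-up is a line bundle over $E$.

Let $q\in Q(U)$ and $z\in Z$. Apply Lemma \ref{lm:linearization} to the restriction of $q$ to $U\setminus Z$. For both $R=Y$ and $R=Q$, Nisnevich descent gives
\[
R(S\times\A^c)\simeq R(W)\times_{Y(W\setminus Z_W)}Y(S\times(\A^c\setminus 0)).
\]
Hence $q|_W$ lifts to $Q(S\times\A^c)$, and $\alpha_{S\times\A^c}$ is a base change of $\alpha_W$. The fiber of $\alpha_W$ above $q|_W$ is thus contractible. The same argument applies with $U$ replaced by any neighborhood of $z$. So the map induced by $\alpha$ on the stalks at $z$ has contractible fibers.
\end{proof}

We now turn to divisors. Let $i:Z\to U$ be a closed immersion with open complement $j:V\to U$. The localization theorem (\cite[\S 3, Theorem~2.21]{MV}, \cite[Theorem~4.18]{Ho}) states that $i_*$ is fully faithful and that, for $F\in\HH(U)$,
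\[
i_*i^*F\simeq F\sqcup_{F\times V}V .
\]
We use two consequences.
\begin{itemize}
\item[(a)] If $j^*F$ is contractible, then $F\simeq i_*i^*F$.
\item[(b)] Every base change of the unit $F\to i_*i^*F$ is inverted by $i^*$. Indeed, the pushout above is stable under base change, and $i^*$ sends every object over $V$ to the empty space.
\end{itemize}
For a smooth scheme $S$, let $Y_S\in\HH(S)$ be the restriction of $Y$. For a smooth pair, we put $\Psi(U,Z)=i^*j_*Y_V\in\HH(Z)$. The units of adjunction give a square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{Y_U\ar[r]\ar[d]& i_*Y_Z\ar[d]\\ j_*Y_V\ar[r]& i_*\Psi(U,Z).}}
\end{equation}

\begin{lmm}\label{lm:model}
For the pair $(\A^1,0)$, the square \eqref{eq:square} is cartesian, and the natural map $Y^{\Gm}\to\Psi(\A^1,0)$ is an equivalence.
\end{lmm}

\begin{proof}
Let $p:\A^1\to\Spec k$ be the projection. For $R\in\HH(\A^1)$, put $R'=p^*p_*R$, and let $\varepsilon_R:p_*R\to p_*i_*i^*R=i^*R$ be induced by the unit. This map is an equivalence if $R$ is in the image of $p^*$ or of $i_*$. By naturality, $\varepsilon_R$ is an equivalence if and only if $i^*$ inverts the counit $R'\to R$.

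Let $F=p^*Y$ and $G=j_*j^*F$. The map in the statement is $\varepsilon_G$. The sheaf $G'=p^*Y^{\Gm}$ is connected by Lemma \ref{lm:tori}. The sheaf $G$ is connected too. Indeed, let $T$ be smooth over $\A^1$ with zero fiber $T_0$, and let $f\in G(T)=Y(T\setminus T_0)$. Outside $T_0$, the section $f$ is locally constant. Near a point of $T_0$, it is pulled back from some $S\times\Gm$ by Lemma \ref{lm:linearization}, so it is locally constant by Lemma \ref{lm:tori}.

Choose a base point in $Y$ and let $\Phi$ be the fiber of $F\to G$. By (a), $\Phi$ is in the image of $i_*$. So $i^*$ inverts $\Phi'\to\Phi$, and this map is identified with the unit $\Phi'\to i_*i^*\Phi'$. Now $\Omega G$ and $\Omega G'$ are the fibers of $\Phi\to F$ and of $\Phi'\to F'\simeq F$. Thus $\Omega G'\simeq\Omega G\times_\Phi\Phi'$, and $i^*$ inverts $\Omega G'\to\Omega G$ by (b). Being connected, $G$ is the colimit of the \v{C}ech nerve of its base point, whose terms are the powers of $\Omega G$. The same holds for $G'$. Since $i^*$ preserves colimits and finite products, it inverts $G'\to G$. Hence $\varepsilon_G$ is an equivalence.

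As $G$ is connected, \eqref{eq:square} is cartesian as soon as it induces an equivalence between the vertical fibers above the base point. Both fibers lie in the image of $i_*$, on which $p_*$ is conservative. After applying $p_*$, the horizontal arrows become the equivalences $\varepsilon_F$ and $\varepsilon_G$, which concludes the proof.
\end{proof}

\begin{lmm}\label{lm:cartesian}
For every smooth pair $(U,Z)$ of codimension $c\geq 1$, there is a cartesian square
\[
\xymatrix{Y(U)\ar[r]\ar[d]& Y(Z)\ar[d]\\ Y(U\setminus Z)\ar[r]^-{\mathrm{sp}}& Y(N^\circ),}
\]
natural in the connected space $Y$, in which the unnamed arrows are the pullback maps.
\end{lmm}

\begin{proof}
The pairs $(U,Z)$ and $(\tilde U,E)$ have the same complement and the same punctured normal bundle. By Lemma \ref{lm:blowup}, we may thus assume that $c=1$.

Zariski locally along $Z$, there is a smooth map $t:U\to\A^1$ with $Z=t^{-1}(0)$. By smooth base change, \eqref{eq:square} is then the pullback of the square for $(\A^1,0)$. It is trivially cartesian outside $Z$. So it is cartesian by Lemma \ref{lm:model}. Taking global sections, it suffices to construct an equivalence $\Psi(U,Z)\simeq\pi_*Y_{N^\circ}$ under $Y_Z$, natural in $Y$, where $\pi:N^\circ\to Z$ is the projection.

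Let $g:(U',Z')\to(U,Z)$ be a map of smooth pairs of codimension one with $g^{-1}(Z)=Z'$ as schemes. The exchange map $g^*\Psi(U,Z)\to\Psi(U',Z')$ is an equivalence. This is smooth base change when $g$ is smooth along $Z'$. The general case follows by two-out-of-three, since $t$ and $t\circ g$ are smooth along the divisors.

Let $D\to\A^1$ be the deformation to the normal cone. It contains $Z\times\A^1$ as a smooth divisor, and the fibers of this pair above $1$ and $0$ are $(U,Z)$ and $(N,Z)$. By the previous paragraph, $\Psi_D=\Psi(D,Z\times\A^1)$ restricts to $\Psi(U,Z)$ and $\Psi(N,Z)$. With $\mathrm{pr}:Z\times\A^1\to Z$, we obtain maps
\[
\Psi(U,Z)\longleftarrow \mathrm{pr}_*\Psi_D\longrightarrow\Psi(N,Z)\longleftarrow\pi_*Y_{N^\circ}
\]
under $Y_Z$, all natural in $Y$. We check Zariski locally on $Z$ that they are equivalences. If $t$ is an equation of $Z$ and $s$ is the coordinate of $\A^1$, then $t/s$ is an equation of $Z\times\A^1$ in $D$. So $\Psi_D$ is pulled back from $\Spec k$, and the first two maps are equivalences by $\A^1$-invariance. When $N$ is trivial, the third map is the pullback of the equivalence in Lemma \ref{lm:model}.
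\end{proof}

\begin{pro}\label{pro:attaching}
Let $(U,Z)$ be a smooth pair of codimension $c\geq1$, and let $f:U\setminus Z\to C$ be a map to a connected motivic space. Then $C\sqcup_{U\setminus Z}U$ is connected, and it is equivalent to $C\sqcup_{N^\circ}Z$ for some map $h:N^\circ\to C$.
\end{pro}

\begin{proof}
Put $h=\mathrm{sp}(f)$. The sheaf $\pi_0$ of the first pushout is covered by $C$ and $U$, and the map from $U$ is constant on a dense open subset. This pushout is connected by Lemma \ref{lm:generic}. The second is connected because $N^\circ\to Z$ has local sections. By Yoneda's lemma, the natural composite $\Map(C,Y)\to Y(U\setminus Z)\to Y(N^\circ)$ is composition with $h$. Lemma \ref{lm:cartesian} therefore gives an equivalence
\[
\Map(C,Y)\times_{Y(U\setminus Z)}Y(U)\simeq\Map(C,Y)\times_{Y(N^\circ)}Y(Z),
\]
natural in the connected space $Y$. The two pushouts corepresent the same functor on connected spaces, so they are equivalent.
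\end{proof}

\section{Connected very linear varieties are cell complexes}
\label{sec:veryLinear}

We now convert the strata of a very linear variety into cells.

\begin{dfn}
A variety $X$ is \emph{very linear} if there are open subsets
\[
\emptyset=U_{-1}\subset U_0\subset\dots\subset U_m=X
\]
such that each reduced stratum $Z_i=U_i\setminus U_{i-1}$ is isomorphic to $\Gm^{a_i}\times\A^{b_i}$. We denote by $c_i$ the codimension of $Z_i$. Thus $c_0=0$, and $c_i\geq 1$ for $i\geq 1$.
\end{dfn}

\begin{thm}\label{thm:veryLinear}
A smooth very linear variety $X$ which is $\A^1$-connected is a finite cell complex.
\end{thm}

\begin{proof}
For $T=\Gm^a$, the splitting of a suspended product gives
\begin{equation}\label{eq:splitting}
\Sigma(T_+)\simeq\bigvee_{I\subset\{1,\dots,a\}}S^{1+|I|,|I|},
\end{equation}
and $\Sigma T$ is the same wedge without the term $I=\emptyset$.

We show by induction that $C_i=U_i/U_0$ is a connected finite cell complex. The space $C_0$ is a point. For $i\geq1$, we have $C_i=C_{i-1}\sqcup_{U_{i-1}}U_i$. Put $T=\Gm^{a_i}$, $c=c_i$ and $S=\A^c\setminus 0\simeq S^{2c-1,c}$, with a base point $s_0$. Vector bundles on $Z_i$ are trivial by a theorem of Swan \cite{Sw}. By Proposition \ref{pro:attaching}, $C_i$ is connected, and it is the pushout of a diagram
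\[
C_{i-1}\xleftarrow{\ h\ }T\times S\xrightarrow{\ \mathrm{pr}\ }T .
\]

If $c=1$, then $T\times S$ is a split torus and $h$ is constant by Lemma \ref{lm:tori}. Hence $C_i\simeq C_{i-1}\vee(T_+\wedge S^{2,1})$. By \eqref{eq:splitting}, the second summand is a finite wedge of suspended spheres, and each of them is the cone on a constant map.

If $c\geq2$, then $h$ is constant on $T\times s_0$ by Lemma \ref{lm:tori}. So $h$ factors through $(T\times S)/(T\times s_0)=T_+\wedge S$. The pushout of $T_+\wedge S\leftarrow T\times S\to T$ is $T/T$, a point. Hence $C_i$ is the cone on a pointed map $T_+\wedge S\to C_{i-1}$. Since $S$ is a simplicial suspension, $T_+\wedge S$ is a finite wedge of spheres by \eqref{eq:splitting}. This completes the induction.

Finally, $X$ is connected, so the inclusion $U_0\to X$ is constant by Lemma \ref{lm:tori}. It follows that $C_m=X/U_0\simeq X\vee\Sigma U_0$. Thus $X$ is the cone on a map $\Sigma U_0\to C_m$, whose source is a finite wedge of spheres.
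\end{proof}

\begin{cor}\label{cor:examples}
The following varieties are finite cell complexes:
\begin{enumerate}
\item smooth $\A^1$-connected spherical varieties, if $k$ is algebraically closed;
\item smooth split toric varieties whose primitive ray generators generate the lattice;
\item split semisimple simply connected groups;
\item smooth very linear varieties whose open stratum is an affine space.
\end{enumerate}
\end{cor}

\begin{proof}
(1) A Borel subgroup has finitely many orbits, and each is of the form $\Gm^a\times\A^b$ \cite[Theorem~5]{Ro}.

(2) The orbits of the torus $T$ make $X$ very linear. Let $v:\Gm\to T$ be a primitive ray generator. The chart $\A^1\times\Gm^{n-1}$ attached to $v$ shows that, for any morphisms $\tau:T\to T$ and $\chi:T\to\Gm$, the maps $\tau$ and $\tau\cdot(v\circ\chi)$ are $\A^1$-homotopic in $X$. By hypothesis, the identity of $T$ is a product of maps $v\circ\chi$. So $T\to X$ is constant, and $X$ is $\A^1$-connected by Lemma \ref{lm:generic}.

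(3) The Bruhat decomposition makes $G$ very linear. The group $G(k(G))$ is generated by the root subgroups. Writing the generic point as a product of root elements shows that a dense open subset of $G$ maps constantly to $G$, and Lemma \ref{lm:generic} applies.

(4) Such a variety is $\A^1$-connected by Lemma \ref{lm:generic}.
\end{proof}

\section{Cyclic covers of cellular varieties}
\label{sec:covers}

We construct an obstruction to cellularity and deduce the classification announced in the introduction. The field $k$ has characteristic zero, and $\ell$ is a prime number. Extension of scalars preserves spheres and colimits. To prove that a variety is not cellular, we may and do assume that $k$ is algebraically closed.

Let $K=k(t)$ and $K'=K(t^{1/\ell})$. We work in the big category of motives $\DM(K;\ZZ/\ell)$, with unit $\Lambda$. Let $\check C$ be the colimit of the \v{C}ech nerve of $\Spec K'\to\Spec K$, and let $\Theta$ be the cofiber of $M(\check C)\to\Lambda$.

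\begin{lmm}\label{lm:theta}
One has $\Hom(\Lambda(q)[p],\Theta(j))=0$ for $q>j$ and all $p$, and $\Hom(\Lambda,\Theta)\neq0$. If $W$ is a smooth $K$-scheme which Nisnevich locally maps to $\Spec K'$, then $\Theta\otimes M(W)=0$.
\end{lmm}

\begin{proof}
The motive $M(\check C)$ is the colimit of a simplicial object whose terms are motives of finite \'etale $K$-schemes, and these are self-dual. The first assertion follows because $\Lambda(q)$ is compact and motivic cohomology vanishes in negative weights. In weight zero, the motivic cohomology of each term is concentrated in degree zero. So every map $\Lambda\to M(\check C)$ factors through $M(\Spec K')$. Its composite with the map to $\Lambda$ is a multiple of $[K':K]=\ell$, hence zero. Thus $\Lambda\to\Theta$ is not zero. The last assertion holds since $W\times\check C\simeq W$.
\end{proof}

We say that a motive is \emph{Tate} if it lies in the triangulated subcategory generated by the $\Lambda(j)$, $j\geq0$. A Tate motive has a finite weight filtration with graded pieces $V_j\otimes\Lambda(j)$, where the $V_j$ are finite-dimensional graded $\ZZ/\ell$-vector spaces, and the piece of highest weight maps to it. The polynomial $\sum_j\chi(V_j)x^j$ is additive in triangles. When $M(X_K)$ is Tate, we denote this polynomial by $P_X(x)$. If $X$ is smooth and very linear, purity shows that $M(X_K)$ is Tate and that
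\begin{equation}\label{eq:polynomial}
P_X(x)=\sum_i x^{c_i}(1-x)^{a_i}.
\end{equation}

\begin{pro}\label{pro:obstruction}
Let $X$ be a smooth variety and let $\tilde X\to X$ be a $\mu_\ell$-torsor. Suppose that $M(\tilde X_K)$ is Tate and that $\mu_\ell$ acts through a split torus acting on $\tilde X$. If $X$ is cellular for some base point, then $\deg P_{\tilde X}\leq1$.
\end{pro}

\begin{proof}
Let $\BB\in\HH(k)$ and $\BB_K\in\HH(K)$ be the sheaves of groupoids of \'etale $\mu_\ell$-torsors, pointed by the trivial torsor. Let $\beta:\Spec K\to\BB_K$ be the torsor $\Spec K'$. For a motivic space $A$ over $\BB$, put
\[
A^\beta=A_K\times_{\BB_K,\beta}\Spec K,\qquad \theta(A)=\Theta\otimes M(A^\beta).
\]
The functor $\theta$ preserves colimits, since these are stable under base change in $\HH(K)$. Suppose that $A$ is a smooth scheme with a torsor $\tilde A$. As $L$ commutes with base change along $\beta$, the space $A^\beta$ is the scheme of isomorphisms between the torsors $\beta$ and $\tilde A_K$, that is, the twist of $\tilde A_K$ by $\beta$. We can compute $\theta$ in two cases.
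\begin{itemize}
\item If $\mu_\ell$ acts through a split torus acting on $\tilde A$, the twist is trivial by Hilbert's Theorem~90. Then $\theta(A)=\Theta\otimes M(\tilde A_K)$.
\item If $\tilde A\to A$ is Nisnevich locally trivial, then $\beta$ is Nisnevich locally trivial on $A^\beta$, and $\theta(A)=0$ by Lemma \ref{lm:theta}. Passing to colimits, $\theta(A)=0$ for every space $A$ such that $A\to\pi_0\BB$ is trivial.
\end{itemize}

Consider a pointed map $S^{p,q}\to\BB$. If $p>q$, the sphere is connected and we are in the second case. If $p=q$, the induced torsor on $\Gm^q$ is obtained by extracting an $\ell$-th root of a monomial $u_1^{e_1}\cdots u_q^{e_q}$, because $k$ is algebraically closed. It is trivial on each subtorus $u_i=1$. For $q\neq1$, this forces the torsor to be trivial, and we are in the second case again. For $q=1$, the torsor is either trivial or an isogeny $\Gm\to\Gm$, to which the first case applies.

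Thus $\theta$ sends the point and all the pointed spheres over $\BB$ into the localizing subcategory $\mathcal T$ generated by $\Theta$ and $\Theta(1)$. The class of pointed spaces $A$ such that $\theta(A)\in\mathcal T$ for every pointed map $A\to\BB$ is closed under colimits. So it contains $X$. The torsor $\tilde X$ is trivial at the base point, and we obtain $\Theta\otimes M(\tilde X_K)\in\mathcal T$. By Lemma \ref{lm:theta},
\[
\Hom(\Lambda(q)[p],\Theta\otimes M(\tilde X_K))=0\quad\text{for all $q\geq2$ and all $p$.}
\]
Let $q$ be the highest weight of $M(\tilde X_K)$. By the same lemma, the lower weights do not contribute to these groups. They are therefore equal to $\Hom(\Lambda[p],V_q\otimes\Theta)$, which is non-zero for some $p$. Hence $q\leq1$.
\end{proof}

\begin{thm}\label{thm:classification}
Let $k$ be any field of characteristic zero.
\begin{enumerate}
\item A smooth split toric variety $X$ of dimension $n$ is cellular if and only if its primitive ray generators generate the lattice or $X\cong\Gm\times\A^{n-1}$.
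\item A split connected reductive group $G$ is cellular if and only if it is semisimple and simply connected or $G\cong\Gm$.
\end{enumerate}
These statements do not depend on the base point.
\end{thm}

\begin{proof}
The listed varieties are cellular by Corollary \ref{cor:examples}, or because they are equivalent to $S^{1,1}$. For the converse, we extend scalars to $\bar k$.

(1) Suppose that the ray generators do not generate the lattice. They lie in a sublattice of some prime index $\ell$. The same fan defines in this sublattice a smooth toric variety $\tilde X$. On each chart $\A^c\times\Gm^{n-c}$, the map $\tilde X\to X$ is an isogeny of degree $\ell$ on the torus factor. So it is a torsor under a subgroup $\mu_\ell$ of the torus of $\tilde X$. If $n_c$ is the number of cones of dimension $c$, then \eqref{eq:polynomial} reads
\[
P_{\tilde X}(x)=\sum_c n_c\,x^c(1-x)^{n-c}.
\]
We have $n_0=1$, and $n_n=0$ since a smooth cone of dimension $n$ would generate the lattice. If $X$ is cellular, Proposition \ref{pro:obstruction} therefore gives $P_{\tilde X}=1-x$. The polynomials $x^c(1-x)^{n-c}$ are linearly independent, so $n_c=\binom{n-1}{c}$. The fan consists of the faces of one smooth cone of dimension $n-1$, and $X\cong\A^{n-1}\times\Gm$.

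(2) Suppose that $G$ is not semisimple and simply connected. Then the coroots lie in a sublattice of prime index $\ell$ of the cocharacter lattice. This sublattice defines an isogeny $\tilde G\to G$ whose kernel $\mu_\ell$ is contained in a maximal torus. Let $r\geq1$ be the rank and $\nu$ the number of positive roots. The Bruhat decomposition and \eqref{eq:polynomial} give
\[
P_{\tilde G}(x)=(1-x)^r\sum_{w}x^{\nu-\mathrm{length}(w)},
\]
where $w$ runs through the Weyl group. This polynomial has degree $r+\nu$. If $G$ is cellular, then $r+\nu\leq1$ by Proposition \ref{pro:obstruction}, and $G\cong\Gm$.
\end{proof}

\section{Comparison with earlier work}
\label{sec:comparison}

Wendt \cite{We} shows that the Bia\l ynicki-Birula decomposition of a smooth projective variety with isolated rational fixed points yields a stable cell structure. He obtains an unstable one for flag varieties, where each Schubert cell is a linear subspace of an open affine space. Corollary \ref{cor:examples} requires no such charts, and it allows strata with torus factors.

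Voelkel \cite{Vk} bounds the number of simplicial suspensions in terms of the number of boundary components of a suitable completion. Theorem \ref{thm:desuspension} gives uniform bounds and uses no geometric presentation. The weak cellularity of Asok, Bachmann and Hopkins \cite{ABH} is a different notion, since it allows smash products with arbitrary smooth schemes.

The tools of Section \ref{sec:attaching} have well-known suspended forms. Morel and Voevodsky prove that a smooth blow-up square is cocartesian after one suspension \cite[\S 3, Remark~2.30]{MV}, and Levine \cite{Le07} constructs punctured tubular neighborhoods for $S^1$-spectra. We follow them in using the deformation to the normal cone. The retraction of $X/U$ onto $X$ is a homotopical form of the decomposition of the diagonal of Bloch and Srinivas \cite{BS}. The motive $\Theta$ comes from Voevodsky's work on the Milnor conjecture \cite{Vo}, and tensoring with it is a simple case of Vishik's isotropic localization \cite{Vi}.
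\medskip

We end with the conjecture stated in the introduction of \cite{Vk}. It predicts that a homogeneous space under a split reductive group is cellular if it has an equivariant completion with two orbits. Over an algebraically closed field, Corollary \ref{cor:examples} proves it for all the spherical homogeneous spaces which are $\A^1$-connected. In general it is false.

\begin{pro}\label{pro:voelkel}
Let $k$ have characteristic zero, let $m\geq2$, and let $Q\subset\PP^{2m-1}$ be the quadric $\sum_{i=1}^m x_iy_i=0$. The homogeneous space $\PP^{2m-1}\setminus Q$ under $\mathrm{SO}_{2m}$ has a two-orbit completion, and it is not cellular.
\end{pro}

\begin{proof}
The orbits of $\mathrm{SO}_{2m}$ in $\PP^{2m-1}$ are $Q$ and its complement. The affine quadric $\tilde X=\{\sum x_iy_i=1\}$ is a $\mu_2$-torsor over $\PP^{2m-1}\setminus Q$. The action of $\mu_2$ extends to the action $s\cdot(x,y)=(sx,s^{-1}y)$ of $\Gm$. The projection $(x,y)\mapsto x$ makes $\tilde X$ an affine bundle over $\A^m\setminus0$, so that $M(\tilde X_K)=\Lambda\oplus\Lambda(m)[2m-1]$. Thus $P_{\tilde X}=1-x^m$ has degree at least two, and Proposition \ref{pro:obstruction} applies.
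\end{proof}

\end{document}
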